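\documentclass{amsart}

\usepackage{amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\Q_{p}/\Z_{p}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\dbl}[1]{\{\!\{#1\}\!\}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cores}{Cor}
\DeclareMathOperator{\chr}{char}

\title{Divisible torsion in Milnor $K$-groups of higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Moore, Tate and Merkurjev, $K_{2}$ of a non-archimedean local field is the sum of a finite group and a uniquely divisible group. We show that this does not extend to higher local fields: the Milnor $K_{3}$ of $\Q_{p}\dbl{t}$ contains a direct sum of uncountably many copies of $\QZ$. More generally, we determine the torsion of the maximal divisible subgroup of every Milnor $K$-group of every higher local field. The new torsion comes from Brauer classes that no extension of the constant field splits.
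\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}


\subsection{Aim of the paper}

Let $k$ be a non-archimedean local field and write $K_{n}$ for Milnor $K$-groups. Moore proved that $K_{2}(k)$ is the direct sum of the group of roots of unity of $k$ and a divisible group. Tate \cite{Tat77} conjectured that the second summand is uniquely divisible and proved this in positive characteristic. Merkurjev \cite{Mer83} proved it in general. The groups $K_{n}(k)$ for $n \ge 3$ are uniquely divisible as well. See \cite[Chapter IX, Section 4]{FV02} for these results.

Now let $F$ be an $N$-dimensional local field whose last residue field is finite of characteristic $p$. Higher local class field theory only sees the quotient of $K_{n}(F)$ by $\bigcap_{m} m K_{n}(F)$, the topological Milnor $K$-group. Fesenko \cite{Fes00, Fes01} described this quotient and showed that $\bigcap_{m} m K_{n}(F)$ is divisible. The higher-dimensional form of Tate's problem asks whether it is uniquely divisible.

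Its $l$-primary torsion for $l \ne p$ is easily controlled, and fields of characteristic $p$ have no $p$-torsion in $K_{n}$ by Izhboldin \cite{Izh91}. The most recent result in this direction is due to Gupta, Krishna and Rathore \cite[Theorem 1.1]{GKR26}. For the field $F$ itself, it says that the Quillen $K$-groups of degree at least $N + 1$ have finite prime-to-$p$ torsion, and have finite torsion if $\chr F = p$. These works leave open the $p$-primary torsion in characteristic zero.

We settle the problem for all $F$ and $n$. The answer is negative already for $K_{3}$ of the two-dimensional local field $\Q_{p}\dbl{t}$. We also give the statement that replaces Merkurjev's theorem for standard fields.


\subsection{Main results}

An $N$-dimensional local field ($N \ge 1$) is a field $F$ with a sequence $F = F_{N}, F_{N - 1}, \dots, F_{0}$, where each $F_{i}$ with $i \ge 1$ is a complete discrete valuation field with residue field $F_{i - 1}$ and $F_{0}$ is finite. Let $p = \chr F_{0}$. Denote the maximal divisible subgroup of $K_{n}(F)$ by $D_{n}(F)$.

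\begin{Thm} \label{main}
Let $F$ be an $N$-dimensional local field and $n \ge 0$.
\begin{enumerate}
\item \label{main-big}
Assume that $\chr F = 0$, $\chr F_{1} = p$ and $3 \le n \le N + 1$. Then the torsion subgroup of $D_{n}(F)$ is a direct sum of $2^{\aleph_{0}}$ copies of $\QZ$.
\item \label{main-zero}
In all other cases, $D_{n}(F)$ is uniquely divisible.
\end{enumerate}
\end{Thm}

The main point is \eqref{main-big}. Much of \eqref{main-zero} is known or follows by standard methods, and we prove it to make the classification complete. Theorem \ref{main} shows that the finiteness of torsion in \cite[Theorem 1.1]{GKR26} does not extend to mixed characteristic:

\begin{Cor} \label{quillen}
Under the assumptions of Theorem \ref{main} \eqref{main-big}, the $n$-th Quillen $K$-group of $F$ contains a direct sum of $2^{\aleph_{0}}$ copies of $\QZ$.
\end{Cor}

The torsion can be written down. For a complete discrete valuation field $L$, let $L\dbl{t}$ be the field of series $\sum_{i \in \Z} c_{i} t^{i}$ with $c_{i} \in L$ bounded and $c_{i} \to 0$ as $i \to - \infty$. Let $\zeta$ denote a primitive $p$-th root of unity.

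\begin{Thm} \label{explicit}
Set $k = \Q_{p}(\zeta)$, $\pi = \zeta - 1$ and $E = k\dbl{t}$. Let $1 \le a \le p - 1$ and $f = \sum_{i} f_{i} t^{i} \in \Order_{k}[[t]]$. Assume that the sequence $(f_{p^{j}} \bmod \pi)_{j \ge 0}$ is not eventually periodic.
\begin{enumerate}
\item
The symbol algebra $(1 - \pi^{a} f, t)_{\zeta}$ over $E$ is not split by the field $E \otimes_{k} \kbar$.
\item
The element $\{\zeta, 1 - \pi^{a} f, t\}$ of $K_{3}(E)$ has order exactly $p$.
\end{enumerate}
\end{Thm}

For example,
\[
\Bigl\{ -1,\; 1 + 2 \sum_{j \ge 0} t^{2^{j^{2}}},\; t \Bigr\} \ne 0
\quad \text{in } K_{3}(\Q_{2}\dbl{t}).
\]
The first statement shows that $\Br(E \otimes_{k} \kbar) \ne 0$, in contrast with Tsen's theorem for $\kbar(t)$.

Such classes are the only obstruction to Merkurjev's theorem, in the following sense. Let $k$ be any finite extension of $\Q_{p}$, with absolute Galois group $G_{k}$. A \emph{standard field} over $k$ is an $N$-dimensional local field of the form
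\begin{equation} \label{standard}
E = k\dbl{t_{1}} \cdots \dbl{t_{r}}((t_{r + 1})) \cdots ((t_{N - 1})),
\qquad 0 \le r \le N - 1.
\end{equation}
For an algebraic extension $k'/k$, set $E_{k'} = E \otimes_{k} k'$. For a subset $I = \{i_{1} < \dots < i_{s}\}$ of $\{1, \dots, N - 1\}$, set $t_{I} = \{t_{i_{1}}, \dots, t_{i_{s}}\} \in K_{s}(E)$.

\begin{Thm} \label{descent}
Let $E$ be a standard field over $k$ and $n \ge 2$. There is a split exact sequence
\[
0 \to \bigoplus_{\# I = n - 2} K_{2}(k)[p^{\infty}] \to K_{n}(E)[p^{\infty}] \to \bigl( \mu_{p^{\infty}} \otimes K_{n - 1}(E_{\kbar}) \bigr)^{G_{k}} \to 0.
\]
The first map is $(\tau_{I})_{I} \mapsto \sum_{I} \tau_{I} \cdot t_{I}$. The second is the restriction to $K_{n}(E_{\kbar})[p^{\infty}]$, which the product map identifies with $\mu_{p^{\infty}} \otimes K_{n - 1}(E_{\kbar})$.
\end{Thm}

\begin{Cor} \label{criterion}
In Theorem \ref{descent}, assume $\zeta \in k$ and let $\alpha \in K_{n - 1}(E)$. Then $\{\zeta\} \cdot \alpha = 0$ in $K_{n}(E)$ if and only if both of the following hold:
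\begin{enumerate}
\item
$\{\zeta\} \cdot \alpha \in p^{m} K_{n}(E)$ for all $m$.
\item
$\alpha$ becomes divisible by $p$ in $K_{n - 1}(E_{k'})$ for some finite extension $k'/k$.
\end{enumerate}
\end{Cor}

For $E = k$ and $n = 2$, the second condition is automatic, and the criterion is the one conjectured by Tate.


\subsection{Outline of proof}

By the norm residue theorem, $K_{n}(E)[p]$ is the quotient of $H^{n - 1}(E, \Z/p(n))$ by the classes coming from integral motivic cohomology. We need to show that there are few such classes. Infinite torsion in Chow groups of $p$-adic varieties was obtained from the non-surjectivity of a similar regulator map in \cite{RS07, AS07}. The reason for non-surjectivity in our situation is different.

In Section \ref{sec-prelim}, a weight argument shows that the motivic classes vanish over $E_{\kbar}$. With local duality for $k$, this gives Theorem \ref{descent} in Section \ref{sec-descent}.

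The central step, in Section \ref{sec-norm}, is to find Brauer classes of $E = k\dbl{t}$ that survive over $E_{\kbar}$. We use the norm operator $\psi$ attached to the substitution $t \mapsto t^{p}$. On the multiplicative group modulo $p^{m}$, this operator satisfies a monic polynomial. It follows that a class in $\Br(E)[p]$ split by a constant field extension has a finite $\psi$-orbit. On the other hand, we construct a surjection from $\Br(E)[p]$ onto $\F_{p}^{\N}$ that takes $\psi$ to the shift. Only countably many sequences have a finite orbit under the shift, so $K_{3}(E)[p]$ is uncountable. Since $K_{3}(E)$ is $p$-divisible up to a finite group, this yields Theorem \ref{main} \eqref{main-big} in Section \ref{sec-big}.

Section \ref{sec-zero} treats the remaining cases. The only one that needs more than Theorem \ref{descent} and well-known facts is $n = 2$, where we use theorems of Tate and Epp.


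\section{Notation and torsion in Milnor $K$-groups}
\label{sec-prelim}

In this section, we list the results that we take from the literature. We then compute the torsion in $K_{n}$ of a field containing $\Qbar$.

For an abelian group $A$, let $A[m]$ and $A/m$ be the kernel and the cokernel of multiplication by $m$, and let $A[p^{\infty}] = \bigcup_{m} A[p^{m}]$. For a field $L$, we write $H^{i}(L, \;\cdot\;)$ for Galois cohomology and $H^{i}_{\mathcal{M}}(L, \Z(n))$ for motivic cohomology.

Let $l \ne \chr L$ be a prime. We have $H^{n}_{\mathcal{M}}(L, \Z(n)) \cong K_{n}(L)$ by \cite[Theorem 5.1]{MVW06}. The norm residue theorem of Rost and Voevodsky \cite{Voe11} says that motivic and Galois cohomology of $L$ with coefficients in $\Z/l^{m}(n)$ agree in degrees at most $n$. Hence $K_{n}(L)/l^{m} \cong H^{n}(L, \Z/l^{m}(n))$, and there is an exact sequence
\begin{equation} \label{bockstein}
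H^{n - 1}_{\mathcal{M}}(L, \Z(n)) \to H^{n - 1}(L, \Z/l^{m}(n)) \stackrel{\delta}{\to} K_{n}(L)[l^{m}] \to 0.
\end{equation}
The Bockstein map $\delta$ commutes with restrictions, with norms and with right multiplication by elements of $K_{\ast}(L)$. For $n = 1$, it is the inclusion of the roots of unity. In the direct limit over $m$, it gives a surjection
\begin{equation} \label{bockstein-infty}
\delta \colon H^{n - 1}(L, \Q_{l}/\Z_{l}(n)) \twoheadrightarrow K_{n}(L)[l^{\infty}].
\end{equation}

We use the following three facts about local fields.
\begin{enumerate}
\item[(A)]
For a finite extension $k/\Q_{p}$, the group $K_{2}(k)$ is the direct sum of a group isomorphic to $\mu(k)$ and a uniquely divisible group (\cite{Mer83}, \cite[Chapter IX, Theorems 4.3 and 4.7]{FV02}).
\item[(B)]
An $N$-dimensional local field $F$ of characteristic zero is a finite extension of a standard field \eqref{standard}, and has a finite extension that is standard (\cite[Section 1.1]{Zhu00}). For both of these standard fields, $r$ is the largest integer with $\chr F_{r} = p$.
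\item[(C)]
For such an $F$, we have $H^{N + 1}(F, \Z/p(N)) \cong \Z/p$ (\cite{Kat79}, \cite[Section 3.2]{Kat80}). Hence $K_{N + 1}(F)/p$ has order $p$ if $\zeta \in F$.
\end{enumerate}
If $E$ is standard over $k$ and $k'/k$ is finite, then $E_{k'}$ is the standard field over $k'$ in the same variables. In particular, $E_{\kbar}$ is a Galois extension of $E$ with group $G_{k}$.

\begin{Prop} \label{residue}
Let $L'$ be either $L((t))$ with $L$ any field, or $L\dbl{t}$ with $L$ a complete discrete valuation field of mixed characteristic $(0, p)$. Then the map
\[
K_{n}(L)/p^{m} \oplus K_{n - 1}(L)/p^{m} \to K_{n}(L')/p^{m},
\qquad (\alpha, \beta) \mapsto \alpha + \beta \cdot \{t\}
\]
is injective for all $n$ and $m$.
\end{Prop}

\begin{proof}
In each degree, the map $\beta \mapsto \beta \cdot \{t\}$ has a left inverse modulo $p^{m}$. For $L((t))$, it is given by the tame symbol. For $L\dbl{t}$, it is given by Kato's residue homomorphism (\cite[Section 2]{Kat80}, \cite{Kat83}). The latter takes values in the completion of $K_{\ast}(L)$ for the unit filtration, which maps to $K_{\ast}(L)/p^{m}$ because units close enough to $1$ are $p^{m}$-th powers.

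Suppose that $\alpha + \beta \cdot \{t\} = 0$. The substitution $t \mapsto t^{2}$ gives $\alpha + 2 \beta \cdot \{t\} = 0$. Hence $\beta \cdot \{t\} = 0$ and so $\beta = 0$. Then $\alpha \cdot \{t\} = 0$ and so $\alpha = 0$.
\end{proof}

The next proposition is due to Suslin \cite{Sus87} for $n = 2$. Given \eqref{bockstein}, the usual weight argument applies to all $n$, and we claim no novelty for it. See also \cite{Mer88, CTS26}.

\begin{Prop} \label{rigid}
Let $L$ be a field containing $\Qbar$ and let $n, m \ge 1$. Then the maps
\[
\mu_{p^{m}} \otimes K_{n - 1}(L) \to H^{n - 1}(L, \Z/p^{m}(n)) \stackrel{\delta}{\to} K_{n}(L)[p^{m}]
\]
are bijective. In particular, $\{\zeta\} \cdot \alpha = 0$ if and only if $\alpha \in p K_{n - 1}(L)$.
\end{Prop}

\begin{proof}
The first map is bijective by the norm residue theorem. By \eqref{bockstein}, it remains to show that the image $c_{m} \in H^{n - 1}(L, \Z/p^{m}(n))$ of any $c \in H^{n - 1}_{\mathcal{M}}(L, \Z(n))$ is zero.

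The class $c$ comes from a smooth affine $\Q$-variety $V$ by a morphism $\Spec L \to V$, and this morphism factors through $V_{\Qbar}$. Hence the system $(c_{m})_{m}$ comes from an element of $H^{n - 1}_{\mathrm{et}}(V_{\Qbar}, \Z_{p}(n))$ fixed by $\Gal(\Qbar/\Q)$. Take a smooth compactification of $V$ with strict normal crossing boundary. By the Leray spectral sequence for it and \cite{Del74}, the Frobenius elements at almost all primes act on $H^{n - 1}_{\mathrm{et}}(V_{\Qbar}, \Q_{p})$ with weights at most $2 n - 2$. After the twist by $n$, all the weights are negative. Therefore a fixed element is torsion, and there is an $s$ such that $p^{s} c_{m} = 0$ for all $m$.

Consider the map
\[
\iota \colon H^{n - 1}(L, \Z/p^{m}(n)) \to H^{n - 1}(L, \Z/p^{m + s}(n))
\]
induced by multiplication by $p^{s}$. We have $\iota(c_{m}) = p^{s} c_{m + s} = 0$. The map $H^{n - 2}(L, \Z/p^{m + s}(n)) \to H^{n - 2}(L, \Z/p^{s}(n))$ is surjective by the norm residue theorem, since $L$ contains all roots of unity. Hence $\iota$ is injective and $c_{m} = 0$.
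\end{proof}

\begin{Prop} \label{finite-ext}
Let $L'/L$ be a finite extension and $D \subset K_{n}(L)[p^{\infty}]$ a divisible subgroup. Then the image of $D$ in $K_{n}(L')$ is a divisible group of the same cardinality as $D$.
\end{Prop}

\begin{proof}
The kernel of $D \to K_{n}(L')$ is killed by $d = [L' : L]$. Hence the image surjects onto $D/D[d] \cong D$.
\end{proof}


\section{Descent along constant field extensions}
\label{sec-descent}

In this section, we establish Theorem \ref{descent} and Corollary \ref{criterion}. Let $k$ be a finite extension of $\Q_{p}$ and $E$ a standard field over $k$.

\begin{Prop} \label{local-duality}
Let $M$ be a discrete $G_{k}$-module.
\begin{enumerate}
\item \label{ld-two}
We have $H^{2}(k, M \otimes \QZ(j)) = 0$ for $j \ne 1$.
\item \label{ld-one}
Let $\{m_{\lambda}\}$ generate $M$, and let $k_{\lambda}/k$ be finite extensions such that $G_{k_{\lambda}}$ fixes $m_{\lambda}$. Then $H^{1}(k, M \otimes \QZ(2))$ is generated by the elements $\Cores_{k_{\lambda}/k}(c \cup m_{\lambda})$ with $c \in H^{1}(k_{\lambda}, \QZ(2))$.
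\end{enumerate}
\end{Prop}

\begin{proof}
Dividing $M$ by its torsion does not change $M \otimes \QZ$, so we may assume that $M$ is torsion-free.

For \eqref{ld-two}, we may further assume that $M$ is finitely generated. By Tate's local duality, the group is then dual to the $G_{k}$-invariants of $\Hom(M, \Z_{p}(1 - j))$. These are zero since an open subgroup of $G_{k}$ acts trivially on $M$.

For \eqref{ld-one}, the elements $m_{\lambda}$ define an exact sequence
\[
0 \to Q \to \bigoplus_{\lambda} \Z[G_{k}/G_{k_{\lambda}}] \to M \to 0,
\]
which remains exact after tensoring with $\QZ(2)$. The result follows from \eqref{ld-two} for $Q$ and Shapiro's lemma.
\end{proof}

\begin{Prop} \label{constants}
Let $\tau \in K_{2}(k)[p^{\infty}]$ and $\beta \in K_{s}(E)$. Then $\tau \cdot \beta$ is a $\Z$-linear combination of the elements $\tau \cdot t_{I}$ with $\# I = s$.
\end{Prop}

\begin{proof}
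We first show that $\tau$ vanishes over a finite unramified extension $k'$ of $k$. Let $w$ be the number of $p$-power roots of unity in the maximal unramified extension $k^{\mathrm{ur}}$, which is finite. As $k^{\mathrm{ur}}$ has cohomological dimension one, we have $K_{2}(k^{\mathrm{ur}})/w = 0$. Hence $\tau$ vanishes in $K_{2}(k')/w$ for some finite unramified $k'/k$. By (A), the map $K_{2}(k')[p^{\infty}] \to K_{2}(k')/w$ is injective. Thus $\tau$ vanishes in $K_{2}(k')$.

Every element of $E^{\times}$ is the product of an element $c \in k^{\times}$, a monomial in the $t_{i}$ and a unit $u$ for the rank $N$ valuation of $E$. The extension $E_{k'}/E$ is unramified, and so are the extensions of the successive residue fields. In an unramified extension of complete discrete valuation fields, a unit is a norm as soon as its residue class is a norm. Since norm maps of finite fields are surjective, it follows by induction that $u$ is a norm from $E_{k'}$. The projection formula gives $\tau \cdot \{u\} = 0$. We also have $\tau \cdot \{c\} = 0$, because $K_{3}(k)[p^{\infty}] = 0$ by \eqref{bockstein-infty} and Proposition \ref{local-duality} \eqref{ld-two}. The proposition now follows from multilinearity and the relation $\{t_{i}, t_{i}\} = \{-1, t_{i}\}$.
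\end{proof}

\begin{Prop} \label{exact}
Let $n \ge 2$. The restriction map
\[
K_{n}(E)[p^{\infty}] \to K_{n}(E_{\kbar})[p^{\infty}]^{G_{k}}
\]
is surjective. Its kernel is the sum of the subgroups $K_{2}(k)[p^{\infty}] \cdot t_{I}$ with $\# I = n - 2$.
\end{Prop}

\begin{proof}
By the norm residue theorem, the Hochschild-Serre spectral sequence for $E_{\kbar}/E$ takes the form
\[
H^{i} \bigl( k, K_{j}(E_{\kbar}) \otimes \QZ(n - j) \bigr) \Longrightarrow H^{i + j}(E, \QZ(n)).
\]
The terms with $i \ge 3$ are zero. So are the terms with $i = 2$ and $j \le n - 2$ by Proposition \ref{local-duality} \eqref{ld-two}. We obtain an exact sequence
\begin{align*}
0 \to H^{1} \bigl( k, K_{n - 2}(E_{\kbar}) \otimes \QZ(2) \bigr)
& \to H^{n - 1}(E, \QZ(n)) \\
& \to H^{n - 1}(E_{\kbar}, \QZ(n))^{G_{k}} \to 0.
\end{align*}
The map \eqref{bockstein-infty} is surjective for $E$, and is bijective for $E_{\kbar}$ by Proposition \ref{rigid}. Hence the restriction map in the statement is surjective, and its kernel is the image under $\delta$ of the first term above.

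By Proposition \ref{local-duality} \eqref{ld-one} and the compatibility of the spectral sequence with cup products and corestrictions, the first term is generated by the classes $\Cores_{E_{k'}/E}(c \cup \beta)$. Here $k'/k$ is finite, $c \in H^{1}(k', \QZ(2))$ and $\beta \in K_{n - 2}(E_{k'})$. The map $\delta$ sends such a class to $N_{E_{k'}/E}(\tau \cdot \beta)$, where $\tau = \delta(c) \in K_{2}(k')[p^{\infty}]$. By Proposition \ref{constants} for $E_{k'}$, this is a linear combination of the elements $N_{k'/k}(\tau) \cdot t_{I}$. Conversely, $K_{2}(k)[p^{\infty}] \cdot t_{I}$ lies in the kernel, since $K_{2}(\kbar)[p^{\infty}] = 0$ by Proposition \ref{rigid}.
\end{proof}

Set $T = \bigoplus_{\# I = n - 2} K_{2}(k)[p^{\infty}]$, which is finite by (A). By (A) and repeated use of Proposition \ref{residue}, the map
\begin{equation} \label{pure}
T/p^{m} \to K_{n}(E)/p^{m}
\end{equation}
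is injective for all $m$. Hence $T$ embeds into $K_{n}(E)[p^{\infty}]$ as a finite pure subgroup, and such a subgroup is a direct summand. With Propositions \ref{rigid} and \ref{exact}, we obtain Theorem \ref{descent}.

In Corollary \ref{criterion}, the two conditions are necessary by Proposition \ref{rigid}. Conversely, the second condition implies that $\{\zeta\} \cdot \alpha$ vanishes over $E_{\kbar}$ and hence lies in $T$. The first condition and the injectivity of \eqref{pure} then show that it is zero.


\section{The norm operator and Brauer groups}
\label{sec-norm}

In this section, we construct the Brauer classes of Theorem \ref{explicit}. Set $k = \Q_{p}(\zeta)$, $\pi = \zeta - 1$ and $E = k\dbl{t}$. The residue field of $E$ is $\F_{p}((t))$. We denote residue classes by a bar.

Let $k'/k$ be finite and set $E' = E_{k'}$. Define
\[
\varphi \colon E' \to E', \qquad \sum_{i} c_{i} t^{i} \mapsto \sum_{i} c_{i} t^{p i}.
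\]
The extension $E'/\varphi(E')$ is cyclic of degree $p$, with Galois group generated by the substitution $\sigma \colon t \mapsto \zeta t$. Let
\[
\psi = \varphi^{-1} \circ N_{E'/\varphi(E')} \colon K_{n}(E') \to K_{n}(E').
\]
The projection formula reads
\begin{equation} \label{projection}
\psi(\varphi(\beta) \cdot \alpha) = \beta \cdot \psi(\alpha).
\end{equation}
For $n = 1$, this is a variant of Coleman's norm operator, and the next proposition adapts his contraction argument \cite{Col79}.

\begin{Prop} \label{coleman}
For any $m \ge 1$, there exists a monic polynomial $P \in \Z[X]$ such that the endomorphism $P(\psi)$ of $E'^{\times}$ has image in $E'^{\times p^{m}}$.
\end{Prop}

\begin{proof}
Let $\varpi$ be a prime element of $k'$ and $p^{d}$ the order of its residue field. Set $U^{i} = 1 + \varpi^{i} \Order_{E'}$ for $i \ge 1$. Since $\psi(\varpi) = \varpi^{p}$, the endomorphism $\psi - p$ maps $E'^{\times}$ into $\Order_{E'}^{\times}$.

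The automorphism $\sigma$ is trivial on the residue field of $E'$. Hence the norm of a unit $x$ is congruent to $x^{p}$ modulo $\varpi$. If $\overline{x} = \sum c_{i} t^{i}$, this means that $\overline{\psi(x)} = \sum c_{i}^{p} t^{i}$. Therefore $\psi^{d} - 1$ maps $\Order_{E'}^{\times}$ into $U^{1}$.

Similarly, the trace of any $y \in \Order_{E'}$ is congruent to $p y \equiv 0$ modulo $\varpi$. The norm of $1 + \varpi^{i} y$ is congruent to $1 + \varpi^{i} \operatorname{Tr}(y)$ modulo $\varpi^{2 i}$. Thus $\psi(U^{i}) \subset U^{i + 1}$. Since $U^{i} \subset E'^{\times p^{m}}$ for large $i$, we can take $P = X^{i} (X^{d} - 1)(X - p)$ with $i$ large.
\end{proof}

\begin{Prop} \label{finite-orbit}
Let $\alpha \in K_{2}(E)/p$ be an element that vanishes in $K_{2}(E_{\kbar})/p$. Then $P(\psi) \alpha = 0$ for some monic polynomial $P \in \Z[X]$.
\end{Prop}

\begin{proof}
Using $\zeta$, we identify $K_{2}/p$ with the $p$-torsion of the Brauer group. Norms then correspond to corestrictions. Choose a finite Galois extension $k'/k$, with group $\Gamma$, such that $E' = E_{k'}$ splits $\alpha$. Then $\alpha$ belongs to the subgroup $H^{2}(\Gamma, E'^{\times})$ of $\Br(E)$. We have $E' = E \otimes_{\varphi(E)} \varphi(E')$ and $\Gal(\varphi(E')/\varphi(E)) = \Gamma$. Hence the corestriction $\Br(E) \to \Br(\varphi(E))$ is given on this subgroup by the $\Gamma$-equivariant map $N_{E'/\varphi(E')}$ on the coefficients. In other words, $\psi$ acts on $H^{2}(\Gamma, E'^{\times})$ through its action on $E'^{\times}$.

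Let $p^{b}$ be the $p$-part of $\# \Gamma$ and $p^{c}$ the number of $p$-power roots of unity in $E'$. Take $P$ as in Proposition \ref{coleman} for $m = b + c$. For $x \in E'^{\times}$, write $P(\psi)(x) = y^{p^{b + c}}$. The element $h(x) = y^{p^{c}}$ does not depend on the choice of $y$. Thus $h$ is a $\Gamma$-equivariant endomorphism of $E'^{\times}$ with $P(\psi) = p^{b} h$. As $p^{b}$ kills the $p$-primary part of $H^{2}(\Gamma, E'^{\times})$, we get $P(\psi) \alpha = 0$.
\end{proof}

We next compute some symbols. The computation is a case of Kato's \cite{Kat79} (see also \cite[Section 4]{BK86}); we include it for the reader's convenience. Set
\[
\gamma = \{1 - \pi^{p}, \pi, t\} \in K_{3}(E).
\]

\begin{Prop} \label{symbols}
The following hold in $K_{3}(E)/p$.
\begin{enumerate}
\item \label{sym-gen}
The class of $\gamma$ is a generator of this group of order $p$, and $\psi(\gamma) = \gamma$.
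\item \label{sym-coeff}
For $1 \le a \le p - 1$, $f = \sum_{i} f_{i} t^{i} \in \Order_{k}[[t]]$ and $m \ge 1$, we have
\[
\{1 - \pi^{p - a} t^{-m}, 1 - \pi^{a} f, t\} = - a \overline{f_{m}} \, \gamma.
\]
\end{enumerate}
\end{Prop}

\begin{proof}
We have $p \equiv - \pi^{p - 1} \bmod \pi^{p}$, so
\[
(1 + \pi x)^{p} \equiv 1 + \pi^{p} (x^{p} - x) \mod \pi^{p + 1}
\]
for $x \in \Order_{E}$. The group $1 + \pi^{p + 1} \Order_{E}$ consists of $p$-th powers. Hence $g \mapsto 1 - \pi^{p} g$ induces a homomorphism
\[
\F_{p}((t))/\wp \F_{p}((t)) \to E^{\times}/E^{\times p},
\qquad \wp(x) = x^{p} - x.
\]
A $p$-th root of $1 - \pi^{p} g$ generates the unramified extension whose residue field is given by $\wp(x) = - \overline{g}$. Every $u \in 1 + \pi \Order_{E}$ is a norm from this extension, so
\begin{equation} \label{unram}
\{1 - \pi^{p} g, u\} = 0 \quad \text{in } K_{2}(E)/p.
\end{equation}
The same holds for $u = -1$, which is a $p$-th power if $p$ is odd and equals $1 + \pi$ if $p = 2$.

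\eqref{sym-gen}
A $p$-th root of $1 - \pi^{p}$ generates the unramified extension of $k$ of degree $p$, from which $\pi$ is not a norm. Hence $\{1 - \pi^{p}, \pi\} \ne 0$ in $K_{2}(k)/p$. By Proposition \ref{residue} and (C), the class of $\gamma$ is a generator. We have $\psi(t) = (-1)^{p - 1} t$, so $\psi(\gamma) = \gamma$ by \eqref{projection} and \eqref{unram}.

\eqref{sym-coeff}
Set $\lambda(g) = \{1 - \pi^{p} g, \pi, t\} \in K_{3}(E)/p$. This is additive in $\overline{g}$ and vanishes on $\wp \F_{p}((t))$, which contains $t \F_{p}[[t]]$. For $i \ge 1$ prime to $p$, the Steinberg relation $\{1 - \pi^{p} t^{-i}, \pi^{p} t^{-i}\} = 0$ shows that $\{1 - \pi^{p} t^{-i}, t\} = 0$ modulo $p$. Hence $\lambda(t^{-i}) = 0$ for such $i$, and therefore for all $i \ge 1$, since $t^{- p i} - t^{-i} = \wp(t^{-i})$. It follows that $\lambda(g)$ is $\gamma$ times the constant term of $\overline{g}$.

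Set $x = \pi^{p - a} t^{-m}$, $y = \pi^{a} f$ and $z = - x (1 - y)/(1 - x)$. Then $1 - z = (1 - x y)/(1 - x)$, so the relation $\{1 - z, z\} = 0$ gives
\[
\{1 - x y, z\} = \{1 - x, z\} = \{1 - x, 1 - y\}.
\]
The second equality holds because $\{1 - x, - x\} = \{1 - x, -1\} = \{1 - x, 1 - x\}$. Now $1 - x y = 1 - \pi^{p} f t^{-m}$, and $z$ is $- \pi^{p - a} t^{-m}$ times an element of $1 + \pi \Order_{E}$. Using \eqref{unram} and $\{t, t\} = \{-1, t\}$, we obtain
\[
\{1 - x, 1 - y, t\} = (p - a) \lambda(f t^{-m}) = - a \overline{f_{m}} \, \gamma.
\qedhere
\]
\end{proof}

\begin{Prop} \label{shift}
Fix $1 \le a \le p - 1$. There is a homomorphism $s \colon K_{2}(E)/p \to \F_{p}^{\N}$ with the following properties.
\begin{enumerate}
\item \label{shift-value}
$s(\{1 - \pi^{a} f, t\}) = (\overline{f_{p^{j}}})_{j \ge 0}$ for all $f \in \Order_{k}[[t]]$.
\item \label{shift-periodic}
If $\alpha$ vanishes in $K_{2}(E_{\kbar})/p$, then $s(\alpha)$ is eventually periodic.
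\end{enumerate}
\end{Prop}

\begin{proof}
Set $x_{j} = 1 - \pi^{p - a} t^{- p^{j}}$, so that $x_{j + 1} = \varphi(x_{j})$. By Proposition \ref{symbols} \eqref{sym-gen}, we can define $s(\alpha) = (s_{j}(\alpha))_{j \ge 0}$ by
\[
\{x_{j}\} \cdot \alpha = - a \, s_{j}(\alpha) \gamma \quad \text{in } K_{3}(E)/p.
\]
Then \eqref{shift-value} is Proposition \ref{symbols} \eqref{sym-coeff}. Since $\psi$ is the identity on $K_{3}(E)/p$, the formula \eqref{projection} gives
\[
\{x_{j}\} \cdot \psi(\alpha) = \psi(\{x_{j + 1}\} \cdot \alpha) = \{x_{j + 1}\} \cdot \alpha.
\]
That is, $s_{j}(\psi(\alpha)) = s_{j + 1}(\alpha)$. If $\alpha$ is as in \eqref{shift-periodic}, then Proposition \ref{finite-orbit} shows that $s(\alpha)$ satisfies a monic linear recurrence. A sequence in a finite field with this property is eventually periodic.
\end{proof}

For $f$ as in Theorem \ref{explicit}, Proposition \ref{shift} shows that $\{1 - \pi^{a} f, t\}$ is non-zero in $K_{2}(E_{\kbar})/p$. This is the first statement of that theorem. The second follows by Proposition \ref{rigid} for $L = E_{\kbar}$.


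\section{Existence of divisible torsion}
\label{sec-big}

We keep the notation $k$, $\pi$, $E$ and $\gamma$ of Section \ref{sec-norm}. In this section, we pass from $E$ to the fields of Theorem \ref{main} \eqref{main-big}.

\begin{Prop} \label{index}
The group $K_{3}(E)[p^{\infty}]$ has a divisible subgroup of index at most $p$.
\end{Prop}

\begin{proof}
By Proposition \ref{symbols} \eqref{sym-gen}, we have $K_{3}(E) = \Z \gamma + p K_{3}(E)$. The field $k$ has exactly $p$ roots of unity of $p$-power order, so $p K_{2}(k) = p^{2} K_{2}(k)$ by (A). Hence $p \gamma \in p^{2} K_{3}(E)$, and therefore $p K_{3}(E) = p^{2} K_{3}(E)$. Thus $p K_{3}(E)$ is a $p$-divisible subgroup of index $p$. Its $p$-primary torsion subgroup is divisible.
\end{proof}

\begin{Prop} \label{many}
Let $S$ be a standard field over $\Q_{p}$ of dimension $N$ with $r \ge 1$. Let $3 \le n \le N + 1$. Then $K_{n}(S)[p^{\infty}]$ has a divisible subgroup of cardinality $2^{\aleph_{0}}$.
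\end{Prop}

\begin{proof}
View $E_{0} = \Q_{p}\dbl{t}$ as a subfield of $S$ by $t \mapsto t_{1}$. Let $I = \{2, \dots, n - 2\}$, which is empty if $n = 3$. Consider the map
\[
\nu \colon K_{3}(E)[p^{\infty}] \to K_{n}(S)[p^{\infty}],
\qquad \xi \mapsto N_{E/E_{0}}(\xi) \cdot t_{I}.
\]
The field $S$ has cardinality $2^{\aleph_{0}}$, so $K_{n}(S)$ has at most this cardinality. By Proposition \ref{index}, it is therefore enough to find $2^{\aleph_{0}}$ elements in the image of $\nu$.

Let $a = p - 2$ if $p$ is odd and $a = 1$ if $p = 2$. Then $p - 1$ divides $a + 1$. For $f \in \Z_{p}[[t]]$, set $\xi_{f} = \{\zeta, 1 - \pi^{a} f, t\}$. The image of $N_{E/E_{0}}(\xi_{f})$ in $K_{3}(E)$ is the sum of the Galois conjugates of $\xi_{f}$. This sum is $\{\zeta\} \cdot \alpha_{f}$, where
\[
\alpha_{f} = \sum_{c = 1}^{p - 1} c \, \{1 - (\zeta^{c} - 1)^{a} f, t\}.
\]
As $(\zeta^{c} - 1)/\pi \equiv c \bmod \pi$, Proposition \ref{shift} \eqref{shift-value} gives
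\[
s(\alpha_{f}) = \sum_{c = 1}^{p - 1} c^{a + 1} (\overline{f_{p^{j}}})_{j} = - (\overline{f_{p^{j}}})_{j}.
\]

Suppose that $\nu(\xi_{f}) = \nu(\xi_{g})$. Set $\overline{S} = S \otimes_{\Q_{p}} \kbar$. By Proposition \ref{rigid}, we have $(\alpha_{f} - \alpha_{g}) \cdot t_{I} = 0$ in $K_{n - 1}(\overline{S})/p$. The map
\[
K_{2}(E_{\kbar})/p \to K_{n - 1}(\overline{S})/p,
\qquad \alpha \mapsto \alpha \cdot t_{I}
\]
is injective: over each finite extension of $k$, apply Proposition \ref{residue} to the variables $t_{2}, \dots, t_{N - 1}$ in turn, and then take the direct limit. Hence the sequence $(\overline{f_{p^{j}}} - \overline{g_{p^{j}}})_{j}$ is eventually periodic by Proposition \ref{shift} \eqref{shift-periodic}.

Every element of $\F_{p}^{\N}$ is of the form $(\overline{f_{p^{j}}})_{j}$, and only countably many are eventually periodic. Thus $\nu(\xi_{f})$ takes $2^{\aleph_{0}}$ values.
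\end{proof}

Let $F$ and $n$ be as in Theorem \ref{main} \eqref{main-big}. By (B), the field $F$ is a finite extension of a field $S$ as in Proposition \ref{many}. By Proposition \ref{finite-ext}, the divisible group $D_{n}(F)[p^{\infty}]$ has cardinality at least $2^{\aleph_{0}}$. It cannot be larger, since $F$ has cardinality $2^{\aleph_{0}}$. Hence it is a direct sum of $2^{\aleph_{0}}$ copies of $\QZ$. The group $D_{n}(F)$ has no other torsion by Proposition \ref{prime-to-p} below. This establishes Theorem \ref{main} \eqref{main-big}.

The kernel of the map from $K_{n}(F)$ to the Quillen $K$-group is killed by $(n - 1)!$ (\cite{Sus84}). Hence the argument of Proposition \ref{finite-ext} gives Corollary \ref{quillen}.


\section{The uniquely divisible cases}
\label{sec-zero}

In this section, we treat Theorem \ref{main} \eqref{main-zero}. The torsion subgroup of $D_{n}(F)$ is the maximal divisible subgroup of the torsion of $K_{n}(F)$. So we need to show that $K_{n}(F)[l^{\infty}]$ has no non-zero divisible subgroup for any prime $l$.

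\begin{Prop} \label{prime-to-p}
Let $F$ be an $N$-dimensional local field and $l \ne p$ a prime. Then $K_{n}(F)[l^{\infty}]$ is finite for all $n$.
\end{Prop}

\begin{proof}
By \eqref{bockstein-infty}, it is enough to show that $H^{i}(F, \Q_{l}/\Z_{l}(j))$ is finite for $j > i$. This is true for a finite field. The general case follows by induction on $N$ from the exact sequences
\[
H^{i}(F_{N - 1}, \Q_{l}/\Z_{l}(j)) \to H^{i}(F, \Q_{l}/\Z_{l}(j)) \to H^{i - 1}(F_{N - 1}, \Q_{l}/\Z_{l}(j - 1)).
\qedhere
\]
\end{proof}

The next two propositions deal with $n = 2$. They are close to the results of Miki \cite{Mik74} and Hyodo \cite{Hyo86} on $\Z_{p}$-extensions and their twists; we give direct proofs.

Let $k$ be any finite extension of $\Q_{p}$ and $E = k\dbl{t_{1}} \cdots \dbl{t_{r}}$. Let $v$ be the valuation of $E_{\kbar}$ with $v(p) = 1$, let $\Order$ be its (henselian) valuation ring and let $\kappa$ be its residue field. The derivations $\partial_{i} = t_{i} \, \partial/\partial t_{i}$ and the substitution $\varphi \colon t_{i} \mapsto t_{i}^{p}$ (for all $i$) act $\Order_{\kbar}$-linearly on $\Order$.

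We need Epp's theorem \cite{Epp73, Kuh03} in the following form: for any finite extension $L/E$, there is a finite extension $k'/k$ such that $L k'$ has ramification index one over $k'$. It applies because the largest perfect subfield of the residue field of $L$ is finite.

\begin{Prop} \label{flat-unit}
Let $x \in \Order^{\times}$. Assume that for every $m$, there is an element $x_{m} \in x \Order^{\times p}$ with $\partial_{i} x_{m} \in p^{m} \Order$ for all $i$. Then $E_{\kbar}(x^{1/p})$ is unramified over $E_{\kbar}$.
\end{Prop}

\begin{proof}
We first show that
\begin{equation} \label{in-image}
x \in \varphi^{j}(\Order^{\times}) \, \Order^{\times p} \quad \text{for all } j \ge 1.
\end{equation}
Any $y \in \Order$ can be uniquely written as $\sum_{e} t^{e} \varphi(y_{e})$ with $y_{e} \in \Order$, where $e$ runs through $\{0, \dots, p - 1\}^{r}$. We have
\[
\partial_{i} y = \sum_{e} t^{e} \varphi \bigl( (e_{i} + p \partial_{i}) y_{e} \bigr),
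\]
and $e_{i} + p \partial_{i}$ is invertible on $\Order/p^{m}$ if $e_{i} \ne 0$. Hence if all the $\partial_{i} y$ are in $p^{m} \Order$, then $y \equiv \varphi(y_{0}) \bmod p^{m}$ and all the $\partial_{i} y_{0}$ are in $p^{m - 1} \Order$. Applying this $j$ times to $x_{j + 2}$, we see that $x_{j + 2}$ is congruent modulo $p^{3}$ to an element of $\varphi^{j}(\Order^{\times})$. Since $1 + p^{3} \Order \subset \Order^{\times p}$, we obtain \eqref{in-image}.

For a rational number $c \ge 0$, let $U^{c}$ be the group of $u \in \Order^{\times}$ with $v(u - 1) \ge c$. We next show that
\begin{equation} \label{level}
\varphi(U^{c}) \subset U^{1 + c/p} \, \Order^{\times p}.
\end{equation}
Write $u \in U^{c}$ as $1 + b^{p} y$ with $b \in \kbar$, $v(b) = c/p$ and $y \in \Order$. We have
\[
\Order/p = \F_{p}((t_{1})) \cdots ((t_{r})) \otimes_{\F_{p}} \Order_{\kbar}/p.
\]
The map $\varphi$ is the Frobenius on the first factor, and every element of the second factor is a $p$-th power. Hence $\varphi(y) \equiv z^{p} \bmod p$ for some $z \in \Order$. Then $\varphi(u) \equiv (1 + b z)^{p} \bmod p b$, which gives \eqref{level}.

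The iterates of $c \mapsto 1 + c/p$ starting from $0$ converge to $p/(p - 1)$. Thus \eqref{in-image} and \eqref{level} imply
\begin{equation} \label{close}
x \in U^{c} \, \Order^{\times p} \quad \text{for all } c < p/(p - 1).
\end{equation}

By Epp's theorem, we can choose a finite extension $k'/k$ containing $\zeta$ such that $E' = E_{k'}$ contains $x$ and $E'(x^{1/p})/E'$ has ramification index one. Suppose that this extension is not unramified. A unit $u \in E'$ with $v(u - 1) \ge p/(p - 1)$ has a $p$-th root in an unramified extension. So, multiplying $x$ by the $p$-th power of a unit of $E'$, we may assume that $c = v(x - 1)$ is as large as possible, and we have $c < p/(p - 1)$.

The factorization $w^{p} - 1 = \prod_{i} (w - \zeta^{i})$ shows that any integral element $w$ with $v(w^{p} - 1) = c$ satisfies $v(w - 1) = c/p$. Taking $w = x^{1/p}$, we find $b \in k'$ with $v(b) = c/p$. Write $x = 1 + b^{p} y$, so that $y$ is a unit of $E'$. For any $z \in \Order$, we have
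\begin{equation} \label{binomial}
(1 + b z)^{p} \equiv 1 + b^{p} z^{p} \mod p b, \qquad v(p b) > c.
\end{equation}
By the maximality of $c$, it follows that $\overline{y}$ is not a $p$-th power in the residue field of $E'$. Hence it is not a $p$-th power in the separable extension $\kappa$ of that field. On the other hand, \eqref{close} gives $w \in \Order^{\times}$ with $v(x - w^{p}) > c$. Then $w = 1 + b z$ with $z \in \Order$, and \eqref{binomial} gives $\overline{y} = \overline{z}^{p}$. This is a contradiction.
\end{proof}

\begin{Prop} \label{degree-two}
The group $(\mu_{p^{\infty}} \otimes E_{\kbar}^{\times})^{G_{k}}$ has no non-zero divisible subgroup.
\end{Prop}

\begin{proof}
Since $E_{\kbar}^{\times} = \kbar^{\times} \Order^{\times}$, Kummer theory identifies
\[
H = \varprojlim_{m} \Order^{\times}/\Order^{\times p^{m}}
\]
with the group of continuous homomorphisms from the absolute Galois group of $E_{\kbar}$ to $\Z_{p}(1)$. In particular, $H$ is torsion-free. The $p$-adic Tate module of $\mu_{p^{\infty}} \otimes E_{\kbar}^{\times}$ is $H(1)$. Let $\chi$ be the cyclotomic character. We need to show that an element $u \in H$ with $g u = \chi(g)^{-1} u$ for all $g \in G_{k}$ is zero.

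The logarithmic derivatives $x \mapsto \partial_{i} x/x$ induce $G_{k}$-equivariant $\Z_{p}$-linear maps from $H$ to $\widehat{\Order} = \varprojlim_{m} \Order/p^{m}$. Let $H_{0}$ be the intersection of their kernels. As $\widehat{\Order}$ is torsion-free, we have $H_{0} \cap p H = p H_{0}$. Taking the coefficients of the monomials in the $t_{i}$ embeds $\widehat{\Order}$ equivariantly into a product of copies of the completion $\mathbb{C}_{p}$ of $\kbar$. We have $\mathbb{C}_{p}(1)^{G_{k}} = 0$ by Tate \cite{Tat67}. Hence $u \in H_{0}$.

Let $H_{\mathrm{ur}} = H^{1}(\kappa, \Z_{p})(1) \subset H$ be the subgroup of unramified homomorphisms. It is contained in $H_{0}$, because the $\partial_{i}$ extend to finite \'etale $\Order$-algebras. By Proposition \ref{flat-unit}, every element of $H_{0}$ is unramified modulo $p$. The map $H^{1}(\kappa, \Z_{p}) \to H^{1}(\kappa, \Z/p)$ is surjective since $\kappa$ has characteristic $p$. Therefore
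\[
H_{0} = H_{\mathrm{ur}} + (H_{0} \cap p H) = H_{\mathrm{ur}} + p H_{0}.
\]
The restrictions of the elements of $H_{0}$ to the inertia group thus form a $p$-divisible group of homomorphisms to $\Z_{p}(1)$, and such a group is zero. Hence $H_{0} = H_{\mathrm{ur}}$.

The inertia subgroup of $G_{k}$ acts trivially on $\kappa$, so it acts on $H_{\mathrm{ur}}$ by $\chi$. It acts on $u$ by $\chi^{-1}$, and $\chi^{2}$ is non-trivial on it. We conclude that $u = 0$.
\end{proof}

\begin{Prop} \label{standard-zero}
Let $E$ be any standard field \eqref{standard}. Assume that $n \le 2$, or $r = 0$, or $n \ge N + 2$. Then $K_{n}(E)[p^{\infty}]$ has no non-zero divisible subgroup.
\end{Prop}

\begin{proof}
For $n \le 1$, the group is finite. Let $n \ge 2$ and set $M = \mu_{p^{\infty}} \otimes K_{n - 1}(E_{\kbar})$. By Theorem \ref{descent}, it is enough to show that $M^{G_{k}}$ has no non-zero divisible subgroup. Let $E^{\circ} = k\dbl{t_{1}} \cdots \dbl{t_{r}}$. As a $G_{k}$-module, $E_{\kbar}^{\times}$ is the product of $(E^{\circ}_{\kbar})^{\times}$, the free abelian group on $t_{r + 1}, \dots, t_{N - 1}$ and a uniquely divisible group.

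If $n = 2$, it follows that $M$ is the sum of $\mu_{p^{\infty}} \otimes (E^{\circ}_{\kbar})^{\times}$ and finitely many copies of $\mu_{p^{\infty}}$. Proposition \ref{degree-two} gives the result.

If $r = 0$, it follows that $K_{n - 1}(E_{\kbar})$ is generated by a divisible subgroup and the elements $t_{I}$. Hence $G_{k}$ acts on $M$ by the cyclotomic character, and $M^{G_{k}}$ has finite exponent.

Finally, let $n \ge N + 2$. For any finite extension $k'/k$ containing $\zeta$, the group $K_{N + 1}(E_{k'})/p$ is generated by $K_{2}(k') \cdot \{t_{1}, \dots, t_{N - 1}\}$, by (A), (C) and Proposition \ref{residue}. Since $K_{2}(\kbar)$ is divisible, $K_{j}(E_{\kbar})$ is $p$-divisible for all $j \ge N + 1$. Thus $M = 0$.
\end{proof}

Let $F$ and $n$ be as in Theorem \ref{main} \eqref{main-zero}. By Proposition \ref{prime-to-p}, only the $p$-primary torsion remains to be considered. If $\chr F = p$, there is none by \cite{Izh91}. If $\chr F = 0$, then by (B), the field $F$ has a finite extension $E$ satisfying the assumption of Proposition \ref{standard-zero}. Proposition \ref{finite-ext} then shows that $D_{n}(F)[p^{\infty}] = 0$. The proof of Theorem \ref{main} is complete.


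\end{document}
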